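\documentclass{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\mult}{Mult}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sch}{Sch}
\DeclareMathOperator{\sym}{Sym}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\frS}{\mathfrak S}
\newcommand{\grp}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Automorphism groups and schurity of arbitrary circulant S-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evdokimov and Ponomarenko expressed the schurian closure of a quasidense S-ring over a cyclic group through its coset closure, and derived a schurity criterion consisting of two conditions. We determine the automorphism group itself, for every S-ring over a cyclic group: an explicit formula lists its elements without repetition and gives its order. We deduce that the expression for the schurian closure and the criterion extend to all circulant S-rings, and that one of the two conditions is superfluous. The same formula produces circulant graphs of order $n$ whose Weisfeiler--Leman dimension is at least a constant times $\log n$. Relative to the class of circulant graphs this is best possible.
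\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a permutation group on a finite group $G$ that contains all right translations. Schur observed that the orbits of the stabilizer of the identity span a subring of $\mZ G$. Subrings spanned in this manner by a partition of $G$ are called \emph{S-rings} (see Section~\ref{s2}), and those that do come from a permutation group are called \emph{schurian}. In the opposite direction, an S-ring $\cA$ defines a colored Cayley graph with automorphism group $\aut(\cA)$. The S-ring of this group is the \emph{schurian closure} $\sch(\cA)$. The schurity problem asks to decide, from $\cA$ alone, whether $\sch(\cA)=\cA$. We consider \emph{circulant} S-rings, that is, the case of cyclic $G$.

The structure of circulant S-rings was found by Leung and Man \cite{LM} and refined by Evdokimov and Ponomarenko \cite{EP02}, who also gave the first non-schurian examples \cite{EP01}. In \cite{EP14} they studied \emph{quasidense} S-rings, those in which all primitive sections have prime order. They proved that $\sch(\cA)$ is then an algebraic fusion of the coset closure of $\cA$ \cite[Theorem~1.2]{EP14}. They also proved that $\cA$ is schurian if and only if (1) certain sections of $\cA$ are cyclotomic, and (2) certain restriction homomorphisms are surjective \cite[Theorem~1.3]{EP14}. For a general circulant S-ring, they decide schurity by extending it step by step to a quasidense one. Two questions are raised in that paper. The first is whether (2) implies (1). The second, stated before Lemma~12.1 there, is whether $\cA$ and $\sch(\cA)$ always have the same subgroup lattice.

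We remove the quasidensity assumption and answer both questions. Let $\cA$ be any circulant S-ring. Denote by $\frS_0$ the class of dense $\cA$-sections each Sylow subgroup of which is a quasisubsection of a principal section.

\begin{definition}\label{closure}
The partial coset closure $\cA_0$ of $\cA$ is the smallest S-ring containing $\cA$ whose restriction to every $S\in\frS_0$ equals $\mZ S$.
\end{definition}

For quasidense $\cA$, the class $\frS_0$ and the ring $\cA_0$ are those of \cite{EP14}; see Remark~\ref{compare}. Let $\Phi_0$ be the group of similarities of $\cA_0$ that fix $\cA$ elementwise, and let $\cG(\cA)$ be the lattice of $\cA$-groups.

\begin{theorem}\label{T1}
For every circulant S-ring $\cA$,
\[
\sch(\cA)=(\cA_0)^{\Phi_0}\qquad\text{and}\qquad \cG(\cA)=\cG(\sch(\cA))=\cG(\cA_0).
\]
\end{theorem}

We identify $\aut(S)$ with the group of units modulo $|S|$, and write $\aut_\cA(S)$ for the subgroup fixing every basic set of $\cA_S$. A family $\sigma=(\sigma_S)$ with $\sigma_S\in\aut(S)$, indexed by a class of sections, is \emph{coherent} if $\sigma_T\equiv\sigma_S\pmod{|T|}$ whenever $T$ is a quasisubsection of $S$. Following \cite{EP14}, the coherent families in $\prod_{S\in\frS_0}\aut_\cA(S)$ are called \emph{multipliers}, and their group is denoted by $\mult(\cA)$.

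\begin{theorem}\label{T2}
A circulant S-ring $\cA$ is schurian if and only if the projection $\mult(\cA)\to\aut_\cA(S)$ is surjective for every $S\in\frS_0$.
\end{theorem}

These theorems concern only the orbits of $\aut(\cA)$ on pairs. We derive them from our main result, which describes the whole group. Explicit descriptions were known for special orders, such as prime powers and square-free numbers \cite{KP,Kov,DM}, for rational S-rings \cite{KK}, and, by generators, for coset S-rings \cite[Theorem~9.2]{EP14}. In general there were a recursive description \cite{EP12} and a polynomial-time algorithm \cite{Pon}.

To state the result, write $G=\frac1n\mZ/\mZ$. Let $Q$ be the set of prime powers $q>1$ dividing $n$, let $p(q)$ be the prime dividing $q$, and put $e_q=1/q\in G$. Each $x\in G$ has a unique expansion
\[
x=\sum_{q\in Q}x_qe_q,\qquad 0\le x_q<p(q),
\]
whose coefficients we call \emph{digits}. The \emph{support} $Q(S)$ of a section $S=U/L$ consists of the $q\in Q$ that divide $|U|$ but not $|L|$. The supports of the primitive $\cA$-sections partition $Q$, and we call them \emph{cells}. For a cell $c$ put
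\[
x_c=\sum_{q\in c}x_qe_q,\qquad \Omega_c=\{x_c:x\in G\},\qquad n_c=|\Omega_c|.
\]
The cell $c$ is \emph{split} if $n_c\ge4$ and, for each principal section $S$ with $c\subseteq Q(S)$, the S-ring $\cA_S$ has a tensor factor of rank $2$ with support $c$. The other cells turn out to be singletons; let $Q_1$ be their union.

Let $\frS_1$ consist of the sections in $\frS_0$ with support in $Q_1$, and let $M$ be the group of coherent families in $\prod_{S\in\frS_1}\aut_\cA(S)$. For a cell $c$, let $V_c$ be the largest numerator of a section that is primitive or belongs to $\frS_1$, and whose support contains $c$. We write $V_q$ when $c=\{q\}$.

A function $\mu:G\to M$ is a \emph{field} if each component $\mu_{U/L}$ is constant on the cosets of $U$. For $q\in Q_1$, let $m_q(x)$ be the least positive integer representing $\mu_S(x)$, where $S$ has the largest order among the $p(q)$-sections in $\frS_1$ with $\max Q(S)=q$. All these objects are read off from the basic sets of $\cA$.

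\begin{theorem}\label{T3}
The automorphisms of a circulant S-ring $\cA$ are exactly the maps
\begin{equation}\label{main}
f(x)=\sum_{q\in Q_1}\bigl(m_q(x)x_q+t_q(x)\bigr)e_q+\sum_{c\ \mathrm{split}}\pi_c(x)(x_c),
\end{equation}
where $\mu:G\to M$ is a field, and $t_q:G/V_q\to\{0,\dots,p(q)-1\}$ and $\pi_c:G/V_c\to\sym(\Omega_c)$ are arbitrary functions. Distinct data give distinct automorphisms, and
\begin{equation}\label{order}
|\aut(\cA)|=\prod_{q\in Q_1}p(q)^{|G:V_q|}\prod_{c\ \mathrm{split}}(n_c!)^{|G:V_c|}\prod_{x\in G}|M_x|.
\end{equation}
Here $M_x$ consists of the $\sigma\in M$ such that $\sigma_{U/L}=1$ whenever $x_q\ne0$ for some $q$ dividing $|U|$.
\end{theorem}

A circulant graph has the same automorphisms as the S-ring it generates, so Theorem~\ref{T3} covers all circulant graphs, including directed and colored ones. For instance, for the lexicographic product of two pentagons, \eqref{order} reads $5\cdot5^5\cdot(4\cdot2^4)=10^6$.

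Formula \eqref{main} combines two known constructions. Its second sum comes from the generalized wreath products of Bailey, Praeger, Rowley and Speed \cite{BPRS}. The maps $x\mapsto\sum m_qx_qe_q$ with constant $m_q$ are the generalized multipliers in Muzychuk's solution of the isomorphism problem \cite{Muz}. What we add is the exact way in which the coefficients may depend on $x$. Split cells play the role of the singular classes of \cite{EP12}, and tracking an automorphism by the multiplier it induces is an idea of \cite{EP14,EP15}.

Computing $\mult(\cA)$ means solving a system of congruences. One may ask whether combinatorial refinement could replace this step. Our last theorem shows that this would require the Weisfeiler--Leman (WL) algorithm of logarithmic dimension.

\begin{theorem}\label{T4}
There is $\kappa>0$ such that, for infinitely many $n$ and $m=\lfloor\kappa\log n\rfloor$, the $m$-dimensional WL algorithm
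\begin{enumerate}
\item fails to find the orbits on pairs of the automorphism group of some colored circulant graph of order $n$;
\item fails to distinguish some two nonisomorphic undirected uncolored circulant graphs of order $n$.
\end{enumerate}
\end{theorem}

The WL dimension of a circulant graph relative to the class of circulant graphs is $O(\log n)$ \cite{WP}. Wu, Ren and Ponomarenko \cite{WRP} obtained a lower bound of order $\sqrt{\log n}$ and left the true order of growth open. Statement (2) closes this gap.

Section~\ref{s2} recalls the facts on S-rings that we need; the theory of coset S-rings from \cite{EP14} is not used in the proofs. Sections~\ref{s3} and~\ref{s4} establish a normal form for the permutations that are affine on a given class of sections. The four theorems are proved in Sections~\ref{s5}--\ref{s7}.

\medskip
\noindent{\bf Notation.}
Throughout, $G=\frac1n\mZ/\mZ$ and $\cA$ is an S-ring over $G$.

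For $H\le G$ we put $Q(H)=Q(H/0)$. For $X\subseteq G$ we put $\rad(X)=\{g\in G:g+X=X\}$.

A $p$-section is a section whose order is a power of the prime $p$.

A function on $G/H$ is also regarded as a function on $G$.

\section{S-rings}\label{s2}

\subsection{Definitions}
An S-ring over $G$ is a subring of $\mZ G$ spanned by the class sums of a partition of $G$ that contains $\{0\}$ and is invariant under $x\mapsto-x$. The classes are the \emph{basic sets}, their number is the \emph{rank}, and their unions are the \emph{$\cA$-sets}. The subgroups that are $\cA$-sets, called \emph{$\cA$-groups}, form a sublattice $\cG(\cA)$ of the subgroup lattice. It contains $\grp X$ and $\rad(X)$ for each basic set $X$.

From now on a \emph{section} is a quotient $S=U/L$ of two $\cA$-groups. The images of the basic sets inside $U$ are the basic sets of an S-ring $\cA_S$ over $S$. The section is \emph{dense} if all groups between $L$ and $U$ are $\cA$-groups, and \emph{primitive} if exactly two are. It is \emph{cyclotomic} if the basic sets of $\cA_S$ are the orbits of a subgroup of $\aut(S)$. The sections $\grp X/\rad(X)$, with $X$ a basic set, are called \emph{principal}.

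If $U\le U'$ and $L\le L'$, there is a \emph{natural map} $U/L\to U'/L'$, $u+L\mapsto u+L'$. When it is bijective, $U'/L'$ is a \emph{multiple} of $U/L$. This relation generates \emph{projective equivalence}. A \emph{quasisubsection} of $U/L$ is a section projectively equivalent to some section $U'/L'$ with $L\le L'\le U'\le U$.

The group $\aut(\cA)$ consists of the $f\in\sym(G)$ such that $f(x+u)-f(x)$ lies in the basic set of $u$ for all $x,u\in G$. The basic sets of $\sch(\cA)$ are the orbits of the stabilizer of $0$ in $\aut(\cA)$. A section $S$ is \emph{normal} if the stabilizer of $0$ in $\aut(\cA_S)$ lies in $\aut(S)$.

A \emph{similarity} of $\cA$ is a ring automorphism permuting the sums of basic sets, and $\cA^\Phi$ is the fixed ring of a group $\Phi$ of similarities. A similarity fixing $U$ and $L$ induces a similarity of $\cA_{U/L}$. Every similarity of $\mZ S$ comes from an automorphism of $S$.

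\subsection{Structure results}
We use two known theorems. The first is due to Schur \cite[Theorem~23.9]{Wie}.

\begin{theorem}\label{schur}
Every automorphism of the cyclic group $G$ permutes the basic sets of $\cA$.
\end{theorem}

The second is the description of circulant S-rings with trivial radical from \cite{EP02}, see \cite[Theorems~4.1 and~4.2]{EP12}, applied to a principal section.

\begin{theorem}\label{LM}
Every principal section $S$ has a decomposition
\begin{equation}\label{dec}
S=N\times R_1\times\dots\times R_k,\qquad \cA_S=\cA_N\otimes\cA_{R_1}\otimes\dots\otimes\cA_{R_k},
\end{equation}
where $k\ge0$, the section $N$ is normal and dense (possibly trivial), and each $\cA_{R_i}$ has rank $2$.
\end{theorem}

\section{Sections and their supports}\label{s3}

\subsection{The quasiorder on prime powers}
For a subgroup $H\le G$ we have
\begin{equation}\label{digits}
x-y\in H\iff x_q=y_q\ \text{ for all }q\notin Q(H).
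\end{equation}
The map $H\mapsto Q(H)$ is injective, and takes sums to unions and intersections to intersections.

Write $r\preceq q$ if every $\cA$-group containing $e_q$ contains $e_r$. This quasiorder on $Q$ extends divisibility. Its down-sets are exactly the sets $Q(H)$ with $H\in\cG(\cA)$: the set $\{r:r\preceq q\}$ is an intersection of such sets, and every down-set is a union of sets of this form. For $C\subseteq Q$ put
\[
C^\uparrow=\{r\in Q:r\succeq q\text{ for some }q\in C\},\qquad C^+=C^\uparrow\setminus C.
\]

\begin{lemma}\label{supp}
Let $S=U/L$ be a section with support $C$.
\begin{enumerate}
\item There are $\cA$-groups $U(C)$ and $L(C)$ with supports $Q\setminus C^+$ and $Q\setminus C^\uparrow$, and $U(C)/L(C)$ is a multiple of $S$.
\item A section $T$ is a quasisubsection of $S$ if and only if $Q(T)\subseteq C$. In this case $T$ is dense if $S$ is.
\item $S$ is primitive if and only if $C$ is a class of the equivalence $r\preceq q\preceq r$. Every such class is a cell.
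\item If $S$ is dense, then $\preceq$ coincides with divisibility on $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $C^\uparrow$ misses $Q(L)$, so $C^\uparrow\cap Q(U)=C$. Define $L(C)$ by the down-set $Q\setminus C^\uparrow$, and put $U(C)=U+L(C)$. Then $U(C)$ has the stated support and $U\cap L(C)=L$. This proves (1).

Passing to a multiple does not change the support. By (1), two sections are therefore projectively equivalent exactly when their supports are equal. If $T=U'/L'$, then the subsection $((U'\cap U)+L)/((L'\cap U)+L)$ of $S$ has support $Q(T)\cap C$. This gives the first part of (2). If $U'/L'$ is a multiple of $U/L$, the maps $H\mapsto H+L'$ and $H'\mapsto H'\cap U$ are mutually inverse on intermediate subgroups and preserve $\cA$-groups. This gives the second part.

For $q\in C$, the set $Q(L)\cup\{r:r\preceq q\}$ is the least down-set containing $Q(L)$ and $q$. A nontrivial $S$ is primitive if and only if this set is $Q(U)$ for all $q\in C$, that is, if and only if $C$ is one equivalence class. Every class is a difference of two nested down-sets, and (3) follows. Finally, if $S$ is dense, then $L+\grp{e_q}$ is an $\cA$-group for each $q\in C$, which gives (4).
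\end{proof}

\subsection{Saturated classes}
A class $\frS$ of dense sections is \emph{saturated} if it contains the trivial sections, is closed under taking quasisubsections, and contains every dense section whose Sylow subgroups all belong to $\frS$. Both $\frS_0$ and $\frS_1$ are saturated. By the Chinese remainder theorem, a coherent family on the sections of prime power order in $\frS$ extends uniquely to a coherent family on $\frS$.

Fix a saturated class $\frS$, and let $Q_\frS$ be the union of its supports. By Lemma~\ref{supp}, for $q\in Q_\frS$ the set $\{q\}$ is a cell, and the sections with this support belong to $\frS$. The cells outside $Q_\frS$ are called \emph{free}.

The support of a $p$-section consists of consecutive powers of $p$. Let $q\in Q_\frS$. Among the supports of the $p(q)$-sections in $\frS$, let $A_q$ be the longest with least element $q$, and let $B_q$ be the longest with greatest element $q$. Put
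\[
V_q=U(A_q)\quad(q\in Q_\frS),\qquad V_c=U(c)\quad(c\text{ free}).
\]
Thus $Q\setminus Q(V_q)=\{q\}^\uparrow\setminus A_q$.

\begin{lemma}\label{V}
If $U/L\in\frS$ and $q\in Q_\frS\setminus Q(L)$, then $U\le V_q$.
\end{lemma}

\begin{proof}
We must show that $C=Q(U)\cap\{q\}^\uparrow$ lies in $A_q$. If $q\notin Q(U)$, then $C$ is empty. Otherwise $q\in C\subseteq Q(U/L)$. By Lemma~\ref{supp}(4), $C$ then consists of the multiples of $q$ in $Q(U)$. So $C$ is the support of a quotient of $U/L$ that is a $p(q)$-section, and its least element is $q$.
\end{proof}

\section{Locally affine permutations}\label{s4}

\subsection{Local maps}
A map $f:G\to G$ is \emph{compatible} if $x-y\in H$ implies $f(x)-f(y)\in H$ for all $H\in\cG(\cA)$. By \eqref{digits}, this holds if and only if each digit $f(x)_q$ depends only on the digits $x_r$ with $r\succeq q$. Compatible maps form a group under addition, and compatible permutations form a group under composition.

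For a compatible map $f$, a point $x$ and a section $S=U/L$, define
\[
f_{x,S}:S\to S,\qquad u+L\mapsto f(x+u)-f(x)+L.
\]
These \emph{local maps} fix $0$, are additive in $f$, and satisfy the chain rule
\begin{equation}\label{chain}
(f\circ g)_{x,S}=f_{g(x),S}\circ g_{x,S}.
\end{equation}
For fixed $x$ they commute with all natural maps. We call $f$ \emph{affine on} $S$ if $f_{x,S}\in\aut(S)$ for all $x$.

\begin{lemma}\label{local}
Let $f$ be a compatible map and $S=U/L$ a section.
\begin{enumerate}
\item If $S$ is a direct product of $\cA_S$-groups $S_i$, then $f_{x,S}$ is the direct product of the maps $f_{x,S_i}$.
\item If $f$ is affine on $S$, then $f_{x,S}$ depends only on $x+U$. Moreover, $f$ is affine on each quasisubsection $T$ of $S$, and $f_{x,T}\equiv f_{x,S}\pmod{|T|}$.
\item $f$ is bijective if and only if all its local maps on primitive sections are bijective.
\end{enumerate}
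\end{lemma}

\begin{proof}
Statement (1) follows from commutation with the natural maps $S_i\to S\to S/\prod_{j\ne i}S_j$.

For $u\in U$ with image $\bar u\in S$, we have $f_{x+u,S}(s)=f_{x,S}(\bar u+s)-f_{x,S}(\bar u)$. This equals $f_{x,S}(s)$ when $f$ is affine on $S$. The rest of (2) holds because $T$ is reached from $S$ by passing to a subgroup, then to a quotient, and then along natural isomorphisms and their inverses.

A compatible permutation permutes the cosets of every $\cA$-group, so its local maps are bijective. Conversely, take a maximal chain $0=H_0<\dots<H_k=G$ in $\cG(\cA)$. If $x\ne y$, then $y-x\in H_i\setminus H_{i-1}$ for some $i$. Injectivity of the local map at $x$ on $H_i/H_{i-1}$ gives $f(y)-f(x)\notin H_{i-1}$. This proves (3).
\end{proof}

\subsection{Normal form}
Let $\frS$ be a saturated class. Denote by $W(\frS)$ the group of compatible permutations that are affine on all $S\in\frS$. A \emph{field on} $\frS$ is a function $\mu$ from $G$ to the coherent families on $\frS$ such that each $\mu_{U/L}$ is constant on the cosets of $U$. By Lemma~\ref{local}(2), each $f\in W(\frS)$ defines a field
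\[
Df:x\mapsto(f_{x,S})_{S\in\frS}.
\]
The main point is that every field arises in this way. Given a field $\mu$ and $q\in Q_\frS$, let $m_q(x)$ be the least positive integer representing $\mu_S(x)$, where $Q(S)=B_q$. Put
\[
F_\mu(x)=\sum_{q\in Q_\frS}m_q(x)x_qe_q.
\]

\begin{lemma}\label{integral}
The map $F_\mu$ is compatible. Its local map at $x$ on a section $S$ equals $\mu_S(x)$ if $S\in\frS$, and is zero if $Q(S)$ is a free cell.
\end{lemma}

\begin{proof}
Let $S=U/L$ be a section of either kind, and let $x-y\in U$. We claim that
\begin{equation}\label{upper}
m_q(x)x_qe_q\equiv m_q(y)y_qe_q\pmod L\qquad\text{for } q\in Q_\frS\setminus Q(U).
\end{equation}
Write $q=p^j$, and let $p^i$ be the $p$-part of $|L|$, so that $i<j$. We have $x_q=y_q$ and $p^{j-i}e_q\in L$. Hence it suffices to prove that $m_q(x)\equiv m_q(y)\pmod{p^{j-i}}$.

The set $C=B_q\cap\{p^{i+1},\dots,p^j\}$ is the support of a quotient of a section with support $B_q$. So $T=U(C)/L(C)$ belongs to $\frS$. The value $\mu_T(x)$ determines $m_q(x)$ modulo $p^{j-i}$. Indeed, if $C=B_q$ it determines the integer $m_q(x)$ itself, and otherwise $|T|=p^{j-i}$. Since $\mu$ is a field, it remains to show that $U\le U(C)$, that is, $Q(U)\cap C^+=\varnothing$.

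Let $r\in Q(U)\cap C^\uparrow$. Then $p^{i+1}\preceq r$ and $p^{i+1}\notin Q(L)$, so both $p^{i+1}$ and $r$ lie in $Q(S)$. If $S\in\frS$, then $r$ is a power of $p$ by Lemma~\ref{supp}(4). As $r\in Q(U)$ and $q\notin Q(U)$, it divides $q$. If $Q(S)$ is a cell, then $r\preceq p^{i+1}\preceq q$. In both cases $r\preceq q$. Since $q$ lies in the down-set $Q\setminus C^+$, so does $r$. This proves \eqref{upper}.

The terms of $F_\mu$ with $q\in Q(L)$ lie in $L$. Therefore
\begin{equation}\label{diff}
F_\mu(x)-F_\mu(y)\equiv\sum_{q\in Q_\frS\cap Q(S)}\bigl(m_q(x)x_q-m_q(y)y_q\bigr)e_q\pmod L.
\end{equation}
The sum is empty when $U=L$, so $F_\mu$ is compatible. It is also empty when $Q(S)$ is a free cell.

Now let $S\in\frS$ and $q\in Q(S)$. The element $e_q+L$ generates a subsection of $S$ whose support lies in $B_q$. By coherence, $m_q(x)$ and $\mu_S(x)$ act on it in the same way, and likewise for $y$. Since $\mu_S(x)=\mu_S(y)$, the right side of \eqref{diff} equals
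\[
\mu_S(y)\sum_{q\in Q(S)}(x_q-y_q)(e_q+L)=\mu_S(y)(x-y+L)
\]
in $S$, as required.
\end{proof}

\begin{theorem}\label{normal}
Let $\mu$ be a field on $\frS$. The permutations $f\in W(\frS)$ with $Df=\mu$ are exactly the maps
\begin{equation}\label{nf}
f(x)=F_\mu(x)+\sum_{q\in Q_\frS}t_q(x)e_q+\sum_{c\ \mathrm{free}}\pi_c(x)(x_c),
\end{equation}
where $t_q:G/V_q\to\{0,\dots,p(q)-1\}$ and $\pi_c:G/V_c\to\sym(\Omega_c)$ are arbitrary functions. These functions are determined by $f$.
\end{theorem}

\begin{proof}
Put $h=f-F_\mu$. A primitive section either belongs to $\frS$ or has a free cell as its support. By Lemmas~\ref{integral} and~\ref{local}(3), we have $f\in W(\frS)$ and $Df=\mu$ if and only if the following hold:
\begin{enumerate}
\item[(a)] $h$ is compatible;
\item[(b)] $h_{x,S}=0$ for all $x$ and all $S\in\frS$;
\item[(c)] $h_{x,S}$ is bijective for all $x$ whenever $Q(S)$ is a free cell.
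\end{enumerate}

Assume (a). Condition (b) for the section $V_q/L(A_q)$ implies that the digit $h(x)_q$ is constant on the cosets of $V_q$. Conversely, suppose this is so for all $q\in Q_\frS$, and let $x-y\in U$ with $U/L\in\frS$. The digits of $h(x)$ and $h(y)$ agree outside $Q(U)$ by (a), and on $Q(U/L)$ by Lemma~\ref{V}. So (b) holds.

For a free cell $c$, condition (a) says that $h(x)_c$ depends only on $x_c$ and the digits of $x$ in $c^+$. Thus $h(x)_c=\pi_c(x)(x_c)$ for a unique map $\pi_c(x):\Omega_c\to\Omega_c$ depending only on $x+V_c$. The $L(c)$-cosets inside a $V_c$-coset are labelled by their components in $\Omega_c$. By Lemma~\ref{supp}(1), condition (c) therefore means that every $\pi_c(x)$ is a permutation.

Hence (a)--(c) force $h$ to have the form shown in \eqref{nf}, with $t_q$ and $\pi_c$ read off from its digits. Conversely, if $h$ has this form, then each $h(x)_q$ depends only on the digits of $x$ in $\{q\}^\uparrow$. So (a) holds, and then so do (b) and (c).
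\end{proof}

We regard a coherent family $\sigma$ on $\frS$ as a constant field. Write $x\to_\sigma y$ if $x$ and $y$ lie in the same $\cA$-groups and
\begin{equation}\label{arrow}
y+L=\sigma_S(x+L)\qquad\text{for all }S=U/L\in\frS\text{ with }x\in U.
\end{equation}

\begin{corollary}\label{two}
We have $x\to_\sigma y$ if and only if some $f\in W(\frS)$ satisfies $Df=\sigma$, $f(0)=0$ and $f(x)=y$.
\end{corollary}

\begin{proof}
The ``if'' part follows from the definitions. Suppose that $x\to_\sigma y$, and put $z=y-F_\sigma(x)$. Since $F_\sigma(0)=0$, we need functions in \eqref{nf} with
\[
t_q(0)=0,\quad t_q(x)=z_q,\qquad \pi_c(0)(0)=0,\quad \pi_c(x)(x_c)=z_c.
\]
These requirements can conflict only if $x\in V_q$ or $x\in V_c$, respectively. If $x\in V_q$, then $z\in L(A_q)$ by Lemma~\ref{integral} and \eqref{arrow}, so $z_q=0$. If $x\in V_c$, then $y\in V_c$ and $F_\sigma(x)\in L(c)$, so $z_c=y_c$. Moreover, $x_c=0$ if and only if $y_c=0$, because $x\in L(c)$ if and only if $y\in L(c)$. So the required functions exist.
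\end{proof}

\section{Proof of Theorem~\ref{T3}}\label{s5}

Fix a decomposition \eqref{dec} for every principal section, and call $N$ its \emph{normal part}. The supports of the factors partition $Q(S)$, and each $Q(R_i)$ is a cell.

\begin{lemma}\label{split}
The following statements hold.
\begin{enumerate}
\item Every normal part belongs to $\frS_1$.
\item The free cells of $\frS_1$ are exactly the split cells.
\item If a $p$-section belongs to $\frS_0\setminus\frS_1$, then it has order $p$ and its support is a split cell.
\item A $p$-section in $\frS_1$ has order at most $3$ or is a quasisubsection of a normal part.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose a split cell $c$ lies in $Q(N)$. The rank $2$ tensor factor of $\cA_S$ with support $c$ is then a tensor factor of $\cA_N$. So the stabilizer of $0$ in $\aut(\cA_N)$ contains the nonabelian group $\sym(n_c-1)$. This is impossible, as the stabilizer lies in $\aut(N)$. Since $N\in\frS_0$, we obtain (1).

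Split cells are free by the definition of $\frS_1$. If a cell $c$ is not split, then
\begin{equation}\label{nonsplit}
n_c\le3\quad\text{or}\quad c\subseteq Q(N)\text{ for some normal part }N.
\end{equation}
In both cases $c$ is a singleton $\{q\}$. Let $X$ be the basic set containing $e_q$. Since $0\notin X$, we have $e_q\notin\rad(X)$, so $q\in Q(\grp X/\rad(X))$. Hence the sections with support $c$ belong to $\frS_1$. This proves (2).

Let $T\in\frS_0$ be a nontrivial $p$-section. Then $Q(T)\subseteq Q(S)$ for a principal section $S$. The factors in \eqref{dec} have coprime orders, so either $Q(T)\subseteq Q(N)$ or $Q(T)=Q(R_i)$ for some $i$. In the first case $T\in\frS_1$ by (1). In the second case $T$ is dense and primitive, so it has order $p$. It then belongs to $\frS_1$ exactly when the cell $Q(T)$ is not split, and in that event \eqref{nonsplit} applies. This proves (3) and (4).
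\end{proof}

\begin{lemma}\label{aut}
The group $\aut(\cA)$ consists of the $f\in W(\frS_1)$ for which $Df$ takes values in $M$.
\end{lemma}

\begin{proof}
Let $f\in\aut(\cA)$. Then $f$ is compatible, and each $f_{x,S}$ is an automorphism of $\cA_S$ fixing $0$. Hence $f$ is affine on all normal parts. It is also affine on sections of order at most $3$, where every permutation fixing $0$ is a group automorphism. By Lemmas~\ref{split}(4) and~\ref{local}(2), $f$ is affine on all sections of prime power order in $\frS_1$. By Lemma~\ref{local}(1), it is affine on every $S\in\frS_1$. Thus $f_{x,S}\in\aut_\cA(S)$ for these $S$, and $Df(x)\in M$.

Conversely, let $f\in W(\frS_1)$ with $Df(x)\in M$ for all $x$. Let $X$ be a basic set and $S=\grp X/\rad(X)$. The image of $X$ in $S$ is a product of basic sets of the factors in \eqref{dec}. By Lemmas~\ref{local}(1) and~\ref{split}(1), $f_{x,S}$ is the product of an element of $\aut_\cA(N)$ and permutations of the $R_i$ fixing $0$. So it preserves the image of $X$. For $u\in X$ we get $f(x+u)-f(x)\in X+\rad(X)=X$.
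\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Take $\frS=\frS_1$. By Lemmas~\ref{split}(2), \ref{supp}(1) and~\ref{V}, we have $Q_\frS=Q_1$, and the groups $V_q$, $V_c$ of Section~\ref{s3} are those of the Introduction. Formula \eqref{main} and the uniqueness of the data follow from Lemma~\ref{aut} and Theorem~\ref{normal}. It remains to count the fields with values in $M$.

Write $y\sqsubseteq x$ if $y_q\in\{0,x_q\}$ for all $q$. The group $M$ is abelian. By M\"obius inversion, the formula
\[
\mu(x)=\prod_{y\sqsubseteq x}\nu(y)
\]
defines a bijection $\nu\mapsto\mu$ on the set of functions $G\to M$. Let $S=U/L\in\frS_1$, and let $x'$ be obtained from $x$ by replacing the digits in $Q(U)$ with zeros. By \eqref{digits}, $\mu_S$ is constant on the cosets of $U$ if and only if $\mu_S(x)=\mu_S(x')$ for all $x$.

Now $\mu_S(x')$ is the product of the $\nu_S(y)$ over those $y\sqsubseteq x$ with $y=y'$. By uniqueness of the inversion, the last condition holds if and only if $\nu_S(y)=1$ whenever $y\ne y'$. So $\mu$ is a field exactly when $\nu(y)\in M_y$ for all $y\in G$. This proves \eqref{order}.
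\end{proof}

\section{Proof of Theorems~\ref{T1} and~\ref{T2}}\label{s6}

In this section the notation of Sections~\ref{s3} and~\ref{s4} refers to the class $\frS_0$. Since $W(\frS_0)\le W(\frS_1)$, Lemma~\ref{aut} gives
\begin{equation}\label{const}
f\in W(\frS_0),\quad Df=\sigma,\quad \sigma|_{\frS_1}\in M\qquad\Longrightarrow\qquad f\in\aut(\cA).
\end{equation}
By Theorem~\ref{normal}, every coherent family $\sigma$ on $\frS_0$ equals $Df$ for some $f$, and then $\sigma_S=f_{0,S}$. Hence $\sigma$ is a multiplier if and only if $\sigma|_{\frS_1}\in M$.

\begin{lemma}\label{orbits}
Elements $x,y\in G$ lie in the same basic set of $\sch(\cA)$ if and only if $x\to_\sigma y$ for some $\sigma\in\mult(\cA)$.
\end{lemma}

\begin{proof}
The ``if'' part follows from Corollary~\ref{two} and \eqref{const}. Conversely, let $y=f(x)$, where $f\in\aut(\cA)$ and $f(0)=0$. Then $x$ and $y$ lie in the same $\cA$-groups.

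We first define $\sigma$ on the sections of prime power order in $\frS_0$. For those in $\frS_1$, put $\sigma_S=f_{0,S}$. By Lemma~\ref{split}(3), any other has as its support a split cell $c$ with $n_c$ prime. If $x\in V_c$, choose a unit $u_c$ modulo $n_c$ with $y\equiv u_cx\pmod{L(c)}$; otherwise put $u_c=1$. Set $\sigma_S=u_c$ for all sections with support $c$.

This family is coherent. It satisfies \eqref{arrow}, where for the sections of the second kind we use Lemma~\ref{supp}(1). Extend it to $\frS_0$. Then \eqref{arrow} still holds, because a cyclic group embeds in the product of its quotients of prime power order. The restriction of $\sigma$ to $\frS_1$ is $(f_{0,S})$, which lies in $M$ by Lemma~\ref{aut}. So $\sigma\in\mult(\cA)$.
\end{proof}

By \eqref{chain}, the set $\Gamma_0=\{f\in W(\frS_0):Df=1\}$ is a group. It contains all translations, and lies in $\aut(\cA)$ by \eqref{const}.

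\begin{lemma}\label{A0}
The S-ring of $\Gamma_0$ is $\cA_0$. Moreover, $\cG(\cA_0)=\cG(\cA)$.
\end{lemma}

\begin{proof}
The S-ring of $\Gamma_0$ contains $\cA$. By Corollary~\ref{two}, its basic sets are the sets $\{y:x\to_1y\}$. These are the atoms of the Boolean algebra generated by the $\cA$-groups and the cosets $u+L$ with $U/L\in\frS_0$ and $u\in U$. So this S-ring has the properties required in Definition~\ref{closure}, and lies in every S-ring that has them.

Let $H$ be an $\cA_0$-group. We show that $Q(H)$ is a down-set. Let $e_r\in H$ and $q\preceq r$. If $q$ divides $r$, then $e_q\in H$, so assume it does not. The identity map has the form \eqref{nf} with $\mu=1$, all $t_q$ zero and all $\pi_c$ trivial. We change one value in these data.

If $q\in Q_{\frS_0}$, then $r\in\{q\}^\uparrow\setminus A_q$, so $e_r\notin V_q$. Put $t_q=1$ on the coset $e_r+V_q$. If $q$ lies in a free cell $c$, let $\pi_c$ on the coset $e_r+V_c$ be the transposition of $(e_r)_c$ and $e_q$. Here either $r\in c$ and the transposition fixes $0$, or $r\in c^+$ and $e_r\notin V_c$.

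In every case we obtain $f\in\Gamma_0$ with $f(0)=0$ and $f(e_r)\in\{e_q,\ e_r+e_q\}$. Since $f(H)=H$, it follows that $e_q\in H$.
\end{proof}

\begin{remark}\label{compare}
Let $\cA$ be quasidense. Then $\frS_0$ is the class so denoted in \cite{EP14}, by Corollary~10.10(3) there. In particular, the coset closure of $\cA$ contains $\cA_0$. On the other hand, there are no free cells. By Theorem~\ref{normal}, the basic set of $\cA_0$ containing $x$ is $x+\{z:z_q=0\text{ whenever }x\in V_q\}$. This is a coset of a subgroup, because $V_r\le V_q$ whenever $r$ divides $q$ (Lemma~\ref{V}). Hence $\cA_0$ equals the coset closure.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T1}]
Since $\Gamma_0\le\aut(\cA)$, Lemma~\ref{A0} gives $\cA\le\sch(\cA)\le\cA_0$ and the statement on lattices. Let $X,Y$ be basic sets of $\cA_0$, and let $x\in X$ and $y\in Y$. By Lemma~\ref{orbits}, it remains to show that $Y=X^\varphi$ for some $\varphi\in\Phi_0$ if and only if $x\to_\sigma y$ for some multiplier $\sigma$.

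Suppose that $x\to_\sigma y$, and take $f$ from Corollary~\ref{two}. By \eqref{chain}, $f$ normalizes $\Gamma_0$, and so permutes its orbits on pairs. Therefore $Z\mapsto f(Z)$ is a similarity of $\cA_0$ taking $X$ to $Y$. It belongs to $\Phi_0$, since $f\in\aut(\cA)$ by \eqref{const}.

Conversely, let $Y=X^\varphi$ with $\varphi\in\Phi_0$. As $\varphi$ fixes every $\cA$-set, $x$ and $y$ lie in the same $\cA$-groups. For $S=U/L\in\frS_0$ we have $(\cA_0)_S=\mZ S$, so $\varphi$ permutes the $L$-cosets in $U$ by some $\sigma_S\in\aut_\cA(S)$. Since $\varphi$ preserves inclusions between $\cA_0$-sets, the maps $\sigma_S$ commute with the natural maps. Hence they form a multiplier $\sigma$. Finally, if $x\in U$, then $X\subseteq x+L$, and so $Y\subseteq\sigma_S(x+L)$. Thus $x\to_\sigma y$.
\end{proof}

The next lemma shows that condition (2) of \cite[Theorem~1.3]{EP14} implies condition (1).

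\begin{lemma}\label{cyc}
If $\mult(\cA)\to\aut_\cA(S)$ is surjective for all $S\in\frS_0$, then all sections in $\frS_0$ are cyclotomic.
\end{lemma}

\begin{proof}
For a dense section $T$, the generators of $T$ form an $\cA_T$-set on which $\aut(T)$ acts regularly. By Theorem~\ref{schur}, the basic sets inside it are the orbits of a unique group $K(T)\le\aut(T)$. If $T$ is cyclotomic, then $K(T)=\aut_\cA(T)$.

Let $S\in\frS_0$ and use induction on $|S|$. Let $K$ be the image of $\mult(\cA)$ in $\aut(S)$, and let $d<|S|$ divide $|S|$. Denote by $S'$ the subgroup and by $S''$ the quotient of $S$ of order $d$. Both belong to $\frS_0$ and are cyclotomic by induction. By surjectivity and coherence, both $K(S')$ and $K(S'')$ equal the reduction of $K$ modulo $d$.

The basic sets of $\cA_{S''}$ are the images of those of $\cA_S$. So $K(S'')$ is also the reduction of $K(S)$ modulo $d$, and hence so is $K(S')$. Thus the basic sets of $\cA_S$ consisting of elements of order $d$ are orbits of $K(S)$. The same is true for $d=|S|$ by definition, so $S$ is cyclotomic.
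\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $\cA$ be schurian, $S=U/L\in\frS_0$ and $\tau\in\aut_\cA(S)$. Take a generator $x$ of $U$. Then $\tau(x+L)=y+L$ for some $y$ in the basic set of $x$. By Lemma~\ref{orbits}, there is a multiplier $\sigma$ with $\sigma_S(x+L)=y+L$. Hence $\sigma_S=\tau$.

Conversely, assume surjectivity. Let $x,y$ lie in a basic set $X$ of $\cA$, and put $U=\grp X$. Then $x$ and $y$ lie in the same $\cA$-groups, namely those containing $U$.

Suppose that $U/L_1$ and $U/L_2$ belong to $\frS_0$. Every group $H$ between $L_1\cap L_2$ and $U$ equals $(H+L_1)\cap(H+L_2)$, so $U/(L_1\cap L_2)$ is dense. Each of its Sylow subgroups has the same support as a Sylow subgroup of $U/L_1$ or $U/L_2$. So it belongs to $\frS_0$. Consequently there is a least $L$ with $T=U/L\in\frS_0$.

By Lemma~\ref{cyc} and surjectivity, some multiplier $\sigma$ satisfies $\sigma_T(x+L)=y+L$. Let $S=U'/L'\in\frS_0$ with $x\in U'$. Then $U\le U'$, and $T'=U/(U\cap L')$ is a quasisubsection of $S$. Thus $T'\in\frS_0$, so $L\le L'$ and $T'$ is a quotient of $T$. Coherence gives $\sigma_S\equiv\sigma_T\pmod{|T'|}$. The order of $x+L'$ divides $|T'|$, and hence $\sigma_S(x+L')=y+L'$. So $x\to_\sigma y$, and $\cA=\sch(\cA)$ by Lemma~\ref{orbits}.
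\end{proof}

\section{Proof of Theorem~\ref{T4}}\label{s7}

We use the parity argument of Cai, F\"urer and Immerman \cite{CFI}. Encoding a cubic bipartite expander in the multipliers of a circulant S-ring is the idea of \cite{WRP}. Our encoding uses only three primes. As a result, the differences of $k$ points involve fewer than $3k$ edges of the expander, rather than a number of order $k^2$.

\subsection{The graphs}
There is $\delta>0$ such that for infinitely many $a$ there exists a simple cubic bipartite graph $\cX$ on $2a$ vertices in which at least $\delta|Y|$ edges leave each set $Y$ of at most $a$ vertices. For example, one can take the Ramanujan graphs of \cite{MSS}.

Partition the edges of $\cX$ into three perfect matchings, and label their edges by $5^j$, $13^j$ and $17^j$ respectively, where $1\le j\le a$. This identifies the edge set with $Q$ for $n=(5\cdot13\cdot17)^a$. For a vertex $v$, let $d_v$ be the product of the three labels at $v$. The numbers $d_v$ are distinct.

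Write $q\,\|\,d$ if $q\in Q$ is the $p(q)$-part of $d$. For $x\in G$ of order $d$, define a product of Legendre symbols
\[
\chi(x)=\prod_{q\,\|\,d}\left(\frac{x_q}{p(q)}\right)\in\{\pm1\}.
\]
Note that $x\equiv x_qe_q$ modulo $\grp{p(q)x}$ when $q\,\|\,d$. Since the three primes are $1$ modulo $4$, we have $\chi(-x)=\chi(x)$. Let $X_v^\pm$ be the set of elements $x$ of order $d_v$ with $\chi(x)=\pm1$. Fix a vertex $w$, and put
\[
X=\bigcup_vX_v^+,\qquad X'=X_w^-\cup\bigcup_{v\ne w}X_v^+.
\]
Statement (2) will be proved for $\cay(G,X)$ and $\cay(G,X')$. Statement (1) will be proved for the complete colored graph $\mathcal C$ on $G$ in which the color of $(x,y)$ records the order of $x-y$, and also $\chi(x-y)$ if this order is $d_v$ with $v\ne w$.

Apply Section~\ref{s4} to $\cA=\mZ G$ and the saturated class $\frS$ of sections of square-free order. There are no free cells, and $A_q=B_q=\{q\}$ for all $q$.

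Put $b_v=\sum_{q\,\|\,d_v}e_q\in X_v^+$. A compatible permutation $g$ with $g(0)=0$ preserves the orders of elements. By Lemma~\ref{local}(1) it acts separately on the Sylow subgroups, so $\chi(g(b_v))=\prod_{q\,\|\,d_v}\chi(g(e_q))$. Each edge has two ends, and hence
\begin{equation}\label{parity}
\prod_v\chi(g(b_v))=1.
\end{equation}
The automorphisms of $\mathcal C$ are compatible. By \eqref{parity}, none of them takes $(0,b_w)$ to a pair $(0,y)$ with $y\in X_w^-$.

By Muzychuk's theorem \cite{Muz} (see also \cite{KS}), if two circulant graphs $\cay(G,X)$ and $\cay(G,X')$ are isomorphic, then $g(X)=X'$ for a map $g(x)=\sum m_qx_qe_q$ with constants $m_q$ coprime to $p(q)$. Such a map is a compatible permutation fixing $0$. For our sets this contradicts \eqref{parity}. So the two graphs are not isomorphic.

\subsection{Changing signs}
Fix a quadratic nonresidue modulo each of the three primes. For $s\in\{\pm1\}^Q$, let $\sigma^s$ be the coherent family whose value on the sections with support $\{q\}$ is $1$ if $s_q=1$, and the fixed nonresidue otherwise. Put $W_s=\{f\in W(\frS):Df=\sigma^s\}$. If $f\in W_s$ and $x-y$ has order $d$, then $f(x)-f(y)$ has order $d$ and
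\begin{equation}\label{sign}
\chi(f(x)-f(y))=\chi(x-y)\prod_{q\,\|\,d}s_q.
\end{equation}

For $\Delta\subseteq G$, let $E(\Delta)$ be the set of $q$ such that $q\,\|\,d$ for the order $d$ of some difference of elements of $\Delta$.

\begin{lemma}\label{extend}
If $\Delta\ne\varnothing$, then $|E(\Delta)|\le3(|\Delta|-1)$. For any $\Delta$, if $f\in W_s$ and $s'$ agrees with $s$ on $E(\Delta)$, then some $f'\in W_{s'}$ agrees with $f$ on $\Delta$.
\end{lemma}

\begin{proof}
Fix one of the three primes $p$, and let $H_j$ be the subgroup of index $p^{a-j}$, $0\le j\le a$. The number of $H_j$-cosets meeting $\Delta$ does not increase with $j$, and it drops from $j-1$ to $j$ whenever $p^j\in E(\Delta)$. This gives the bound.

Put $h=f-F_{\sigma^{s'}}$, and let $x,y\in\Delta$ with $x-y\in V_q$. Either $x-y\in L(\{q\})$, or $q\in E(\Delta)$ and the local maps of $h$ on $V_q/L(\{q\})$ vanish. In both cases $h(x)_q=h(y)_q$. So there are functions $t_q$ on $G/V_q$ with $t_q(x)=h(x)_q$ for all $x\in\Delta$. Theorem~\ref{normal} gives $f'$.
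\end{proof}

\subsection{The game}
The bijective game with $k$ pairs of pebbles is played on two graphs. In each round Spoiler lifts a pair of pebbles, Duplicator names a bijection $g$ between the vertex sets, and Spoiler places the pair on some $x$ and $g(x)$. Duplicator wins if the pebbles always define a partial isomorphism. If she can win from the empty position, the $(k-1)$-dimensional WL algorithm does not distinguish the graphs. If she can win with two pairs of pebbles already placed, it gives the two pebbled pairs of vertices the same color \cite{CFI,Hel}.

Let $a$ be large and $k=\lfloor\delta a/3\rfloor$. If $|\Delta|\le k$, then $|E(\Delta)|<\delta a$. So $\cX-E(\Delta)$ has a component $Z(\Delta)$ with more than $a$ vertices: otherwise, summing the expansion inequality over the components would give $2|E(\Delta)|\ge2\delta a$. This component is unique, and $Z(\Delta')\subseteq Z(\Delta)$ when $\Delta\subseteq\Delta'$.

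Consider a position with pebbled set $\Delta$ in the first graph. Call it \emph{good} if it is the restriction to $\Delta$ of some $f\in W_s$, where for some vertex $z\in Z(\Delta)$
\begin{equation}\label{good}
\prod_{q\,\|\,d_v}s_q=(-1)^{[v=w]+[v=z]}\qquad\text{for all vertices }v.
\end{equation}
Here a bracket is $1$ if its condition holds and $0$ otherwise.

If a difference of elements of $\Delta$ has order $d_v$, then $v$ is isolated in $\cX-E(\Delta)$, so $v\ne z$. By \eqref{sign}, $f$ changes the value of $\chi$ on this difference exactly when $v=w$. Thus a good position is a partial isomorphism from $\cay(G,X)$ to $\cay(G,X')$, and also from $\mathcal C$ to itself.

We show that Duplicator can keep the position good. Lifting pebbles preserves goodness, so let $|\Delta|<k$. Partition the points $x\in G$ according to the list of orders of $x-y$, $y\in\Delta$. On a class $P$, the set $E(\Delta\cup\{x\})$ does not depend on $x$. Choose a path in $Z(\Delta)$ from $z$ to a vertex $z'\in Z(\Delta\cup\{x\})$, and change the signs of $s$ along it. The resulting $s'$ agrees with $s$ on $E(\Delta)$ and satisfies \eqref{good} with $z'$ in place of $z$.

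By Lemma~\ref{extend}, some $f_P\in W_{s'}$ agrees with $f$ on $\Delta$. Both $f_P$ and $f$ preserve the orders of differences, so $f_P(P)=f(P)$. Hence the restrictions $f_P|_P$ combine into a bijection of $G$. If Duplicator names it, every move of Spoiler leads to a good position.

The empty position is good, with $s=1$ and $z=w$. So the $(k-1)$-dimensional WL algorithm does not distinguish $\cay(G,X)$ and $\cay(G,X')$.

Next take $\Delta=\{0,b_w\}$ and $z\in Z(\Delta)$; then $z\ne w$. Let $s$ equal $-1$ exactly on the edges of a path from $w$ to $z$, and put $f=F_{\sigma^s}$. The restriction of $f$ to $\Delta$ is a good position, with $f(0)=0$ and $f(b_w)\in X_w^-$. So the algorithm gives the same color to the pairs $(0,b_w)$ and $(0,f(b_w))$, which lie in different orbits of $\aut(\mathcal C)$.

Since $a=\log n/\log1105$, both statements hold for large $a$ with any positive $\kappa<\delta/(3\log1105)$.\qed

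\end{document}
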